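\documentclass[notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Inflationary models with an exact quadratic relationship between the tensor-to-scalar ratio and the spectral index}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The quadratic relationship $r=\beta(1-n_S)^2$ is usually obtained at the leading order of the slow-roll expansion. We prove that it can hold exactly. For every $\beta>0$ there is a canonical scalar field in Einstein gravity, with a real-analytic potential, whose late-time Bunch--Davies spectra satisfy this relationship at all wavenumbers below some $k_0$. The linear mode equations are treated without approximation. The same is true for a wide class of relationships $1-n_S=\Phi(\sqrt r)$ whose graphs lie below a parabola. The quadratic models pass through every point with $0<r\le\min\{0.075,\,1.9(1-n_S)\}$, which includes the region allowed by observations. The proof combines the Gel'fand--Levitan inverse problem for the scalar modes, explicit bounds for the tensor modes and a fixed-point theorem. The first three terms of the potential on its plateau are also derived. The third term differs from that of the logarithmic model proposed earlier, which violates the quadratic relationship by about $3.5\%$.
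\end{abstract}

\maketitle

\section{Introduction}

An early stage of accelerated expansion explains both the large-scale homogeneity of the universe and the origin of its structure. In the simplest models this stage is driven by one scalar field $\phi$ with a potential $V(\phi)$. Vacuum fluctuations of the field and of the metric then produce scalar and tensor perturbations with power spectra $\mathcal P_S(k)$ and $\mathcal P_T(k)$ \cite{MFB}. We work in units with $8\pi G=c=\hbar=1$.

Models are tested through the scalar amplitude, the spectral index $n_S=1+d\ln\mathcal P_S/d\ln k$ and the tensor-to-scalar ratio $r=\mathcal P_T/\mathcal P_S$. Observations give \cite{Planck,Galloni}
\begin{align}\label{obs}
\mathcal P_S\simeq2.1\times10^{-9},\qquad n_S=0.9649\pm0.0042,\qquad r<0.028,
\end{align}
and combinations that include ACT data favor $n_S\simeq0.974$ \cite{ACT}.

Many potentials agree with these values, so it is useful to group them by the curve that they trace in the $(n_S,r)$ plane. In \cite{Fomin24} this is done by the leading term of the series
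\begin{align}\label{series}
r=\sum_j\beta_j(1-n_S)^j .
\end{align}
The quadratic class contains the Starobinsky model \cite{Star80} and the $\alpha$-attractors \cite{KLR}. Fomin, Glushkov, Dentsel, Manucharyan and Sizov \cite{source} added a model in which the field depends logarithmically on the number of e-folds. They solved its background equations exactly and obtained $r=4(1-n_S)^2$. Their spectra, however, come from the first-order slow-roll formulas, and the relationship is only the leading term of (\ref{series}).

The other reconstructions of this kind known to us are also perturbative. Potentials were derived from $n_S(N)$ in \cite{Chiba}, and from a prescribed function $n_S(r)$ in \cite{Oikonomou}, at first order in slow roll. The spectra are known to third order \cite{Auclair,Gamonal} and, recently, to any finite order \cite{Giare}. These expansions do not decide whether a given curve is realized by any potential.

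Exact results have a narrower scope. Power-law inflation \cite{LS} gives one point of the $(n_S,r)$ plane, and Starobinsky found the potentials with $n_S\equiv1$ \cite{Star05}. For the integrable backgrounds of \cite{Bianchi} the spectra are computed by numerical and semi-analytic methods. Inverse scattering was applied to inflation in \cite{Habib,Mastache16,Mastache26}, with the spectrum regarded as given. A relationship between $r$ and $n_S$ poses a different problem. Neither spectrum is given, and both must be produced by one background.

In this paper we solve that problem. We prove that the quadratic relationship, and every series (\ref{series}) that starts with $\beta_2>0$, is realized by the exact spectra of a canonical model. We give an explicit range of $r$ and $n_S$ that these models cover, and we find the form of their potentials at large field.

\section{Materials and Methods}

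We consider the action
\begin{align}
S=\int d^4x\sqrt{-g}\left[\frac12R-\frac12g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi-V(\phi)\right]
\end{align}
on a spatially flat background with scale factor $a$, Hubble parameter $H$ and $\varepsilon=-\dot H/H^2$. Let $\tau\in(0,\infty)$ be minus the conformal time, so that $\tau\to\infty$ is the past and $\tau\to0$ is the future. A prime denotes $d/d\tau$. In terms of $u=1/a$ and $z=a\sqrt{2\varepsilon}$, the background equations are
\begin{align}
&u'=H,\qquad H'=\tfrac12z^2uH^2,\label{bg}\\
&\phi'=zH,\qquad V=H^2(3-\varepsilon),\qquad\varepsilon=\tfrac12z^2u^2.\label{pot}
\end{align}
Conversely, any positive smooth functions $u,H,z$ that satisfy (\ref{bg}) define a model through (\ref{pot}). Indeed, $\phi$ is monotonic, and the field equation follows from the Friedmann equations.

The scalar modes ($w=z$) and the tensor modes ($w=a$) obey \cite{MFB}
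\begin{align}\label{mode}
(w^2f')'+k^2w^2f=0,\qquad wf\sim\frac{e^{ik\tau}}{\sqrt{2k}}\quad(\tau\to\infty).
\end{align}
Put $Q_w(k)=2k^3|f(0)|^2$, and write $Q_z=y^2$ and $Q_a=h^2$. We use one logarithmic variable for all quantities: $x=\ln\tau$ for the background and $x=-\ln k$ for the spectra. A subscript $x$ denotes a derivative. The exact parameters of the perturbations are
\begin{align}\label{param}
\mathcal P_S=\frac{y^2}{4\pi^2},\qquad\mathcal P_T=\frac{2h^2}{\pi^2},\qquad r=\frac{8h^2}{y^2},\qquad\nu\equiv1-n_S=\frac{2y_x}{y}.
\end{align}

It is convenient to compute $Q_w$ from the real solution $\psi$ of the differential equation in (\ref{mode}) defined by
\begin{align}\label{volterra}
\psi=\int_0^\tau\frac{\chi}{w^2}\,d\tau_1,\qquad\chi=1-k^2\int_0^\tau w^2\psi\,d\tau_1 .
\end{align}
These Volterra equations are solvable when $w^2\int_0^\tau w^{-2}d\tau_1=O(\tau)$ at small $\tau$, which will always be the case. The Wronskian $f\chi-w^2f'\psi$ is constant. Comparing $(f/\psi)'$ with $(1/\psi)'=-\chi/(w\psi)^2$ as $\tau\to0$ shows that it equals $f(0)$. If $w'/w\to0$ and $w''/w$ is integrable at infinity, we can also evaluate it at $\tau\to\infty$. This gives
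\begin{align}\label{Q}
Q_w(k)=k^2\lim_{\tau\to\infty}(p^2+q^2),\qquad p=\chi/w,\qquad q=kw\psi .
\end{align}

We need two tools. The first bounds the tensor amplitude in terms of the Hubble parameter. Let $H$ be any positive, locally Lipschitz function of $x$ with
\begin{align}\label{gamma}
0\le\gamma\equiv H_x/H\le\gamma_m\le1/50,
\end{align}
and let $u=\int_0^\tau H\,d\tau_1$. Define
\begin{align}\label{sigma}
\sigma=\frac{\tau H}{u}-1=\frac1u\int_0^\tau\gamma H\,d\tau_1\in[0,\gamma_m].
\end{align}
Differentiation gives
\begin{align}\label{U}
\sigma_x=(1+\sigma)(\gamma-\sigma),\qquad\tau^2\frac{a''}{a}=(1+\sigma)(2+2\sigma-\gamma),
\end{align}
so that $|\tau^2a''/a-2|\le4.04\gamma_m$. The dilation
\begin{align}\label{dil}
u(\tau)\to e^{-\xi}u(e^\xi\tau)
\end{align}
replaces $H(x)$ and $h(x)$ by $H(x+\xi)$ and $h(x+\xi)$. It is therefore enough to consider $k=1$.

For $\tau\le1$ the ratio $\rho=q/p$ satisfies
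\begin{align}
(u^2\rho)'=u^2(1+\rho^2),\qquad\chi=\exp\Big(-\int_0^\tau\rho\,d\tau_1\Big).
\end{align}
For $\sigma=0$ the solution is $\rho_0=1/\tau-\cot\tau\le0.358\,\tau$, with $\chi(1)=\sin1$. Subtracting the equations for $\rho_0$ and $\rho$, we find
\begin{align}
\rho_0-\rho=\int_0^\tau\frac{u^2(\tau_1)}{u^2(\tau)}\exp\Big(\int_{\tau_1}^\tau(\rho_0+\rho)\,d\tau_2\Big)\frac{2\sigma(\tau_1)\rho_0(\tau_1)}{\tau_1}\,d\tau_1 .
\end{align}
Hence $0\le\rho\le\rho_0$, and $\chi$ stays positive. The exponential is at most $1/\sin^21$, and $u(\tau_1)/u(\tau)\le\tau_1/\tau$. Therefore
\begin{align}\label{rho}
0\le\rho_0-\rho\le1.02\int_0^\tau\sigma\,\frac{\tau_1^2}{\tau^2}\,d\tau_1\le0.34\,\gamma_m\tau .
\end{align}

For $\tau\ge1$ we compare $q$ with the de Sitter mode $\Psi=(1+i/\tau)e^{i\tau}$. The function $W=q\Psi'-q'\Psi$ satisfies $W'=-(a''/a-2/\tau^2)q\Psi$ and $q=\mathrm{Im}(\bar\Psi W)$. Thus
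\begin{align}\label{W}
\big|(\ln|W|)'\big|\le\frac12\Big|\frac{a''}{a}-\frac2{\tau^2}\Big|\,|\Psi|^2\le2.02\,\gamma_m\Big(\frac1{\tau^2}+\frac1{\tau^4}\Big).
\end{align}
By (\ref{Q}), $|W(\infty)|=h$, so $|\ln(h/|W(1)|)|\le2.70\gamma_m$. At $\tau=1$ we have
\begin{align}
|W(1)|=H\cdot\frac1{1+\sigma}\cdot\frac{\chi}{\sin1}\cdot\sin1\,\sqrt{(1-\sigma\rho)^2+(1-\rho-\sigma\rho)^2}\,.
\end{align}
The last three factors equal one when $\sigma\equiv0$. By (\ref{sigma}) and (\ref{rho}), their logarithms are at most $\gamma_m$, $0.17\gamma_m$ and $0.44\gamma_m$ in absolute value. Altogether $|\ln(h/H)|\le4.31\gamma_m$, and so
\begin{align}\label{tensor}
0.9\,H(x)\le h(x)\le1.1\,H(x)\qquad\text{for all }x.
\end{align}
If $\sigma$ and $\gamma$ are not replaced by their maxima, the same steps give, with an absolute constant $C$,
\begin{align}\label{local}
\Big|\ln\frac hH\Big|\le C\Big[\sup_{\tau\ge1/k}(\sigma+\gamma)+k\int_0^{1/k}\sigma\,d\tau\Big].
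\end{align}
On finite intervals of $\tau$ the solution of (\ref{volterra}) depends continuously on $k$ and $H$, and (\ref{W}) controls the tail uniformly. Hence $h$ is continuous, and it depends continuously on $H$ under locally uniform convergence.

The second tool produces $z$ from a trial scalar amplitude. Let $y$ be any locally Lipschitz function with
\begin{align}\label{yclass}
y=y_0>0\quad(x\le-1),\qquad0\le\nu=2y_x/y\le\nu_m .
\end{align}
Introduce the measure and the kernel
\begin{align}\label{Sigma}
d\Sigma=\frac2\pi\,\frac{y_0^2}{y^2}\,k^2dk,\qquad F(\tau,\tau_1)=\frac2\pi\int_0^\infty\Big(\frac{y_0^2}{y^2}-1\Big)\sin k\tau\,\sin k\tau_1\,dk .
\end{align}
The last integrand is bounded and has compact support, so $F$ is entire. The density of $\Sigma$ is positive. In this situation the Gel'fand--Levitan theorem \cite{GL,CS} states the following. The equation
\begin{align}\label{GL}
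K(\tau,\tau_1)+F(\tau,\tau_1)+\int_0^\tau K(\tau,\tau_2)F(\tau_2,\tau_1)\,d\tau_2=0,\qquad0\le\tau_1\le\tau,
\end{align}
has a unique solution. The function
\begin{align}\label{v}
v(\tau,k)=\frac{\sin k\tau}{k}+\int_0^\tau K(\tau,\tau_1)\frac{\sin k\tau_1}{k}\,d\tau_1
\end{align}
solves $v''+(k^2-U)v=0$ with $v(0)=0$, $v'(0)=1$ and $U=2\,dK(\tau,\tau)/d\tau$. Finally, $\Sigma$ is a spectral measure of this equation: $\int g^2d\tau=\int(\int gv\,d\tau)^2d\Sigma$ for real $g\in L^2$ of compact support.

We define
\begin{align}\label{theta}
\theta=y_0\,v(\tau,0),\qquad Y=\int_0^\tau\theta^2d\tau_1,\qquad z=1/\theta .
\end{align}
Then $U=\theta''/\theta$, as in the equation for the Bardeen potential \cite{MFB}. After rescaling the interval in (\ref{GL}) to $[0,1]$, we have an invertible Fredholm equation that is analytic in $\tau$. So $\theta$ is real-analytic. It also depends continuously on $y$, because $F$ does.

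To estimate $\theta$ we use the fact that $Y$ is the value of a reproducing kernel at the origin. This idea belongs to the Krein--de Branges theory; see \cite{BR,MP}. By (\ref{v}), the functions $\int_0^\tau gv\,d\tau_1$ of $k$ are exactly the functions $G(k\tau)$ with
\begin{align}
G(\omega)=\int_0^1\tilde g(t)\,\frac{\sin\omega t}{\omega}\,dt,\qquad\tilde g\in L^2(0,1).
\end{align}
The maximum of $(\int_0^\tau g\theta)^2/\int_0^\tau g^2$ is $Y$. The Parseval identity turns this into
\begin{align}\label{var}
\frac{Y}{\tau^3}=\max_G\frac{G(0)^2}{T_x[G]},\qquad T_x[G]=\frac2\pi\int_0^\infty\frac{G(\omega)^2\,\omega^2\,d\omega}{y^2(x-\ln\omega)} .
\end{align}
By (\ref{yclass}), $T_x[G]$ is nonincreasing in $x$ and $e^{\nu_mx}T_x[G]$ is nondecreasing. Therefore
\begin{align}\label{L}
3\le L\equiv\frac{Y_x}{Y}=\frac{\tau\theta^2}{Y}\le3+\nu_m .
\end{align}
In particular, $\theta$ has no zeros for $\tau>0$, and $z$ is positive and real-analytic.

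Now take $\tilde g(t)=t$. This gives $G_0=j_1(\omega)/\omega$, where $j_1=(\sin\omega-\omega\cos\omega)/\omega^2$. We have $G_0(0)=1/3$, and $G(0)=\frac2\pi\int GG_0\,\omega^2d\omega$ for every $G$. Let $\langle\cdot\rangle$ denote the mean over the probability measure $\frac6\pi j_1^2(\omega)\,d\omega$, with $y$ evaluated at $x-\ln\omega$. Using $G_0$ as a trial function in (\ref{var}) bounds $Y$ from below. The Cauchy--Schwarz inequality for $G(0)$ bounds it from above. Together with (\ref{L}), we obtain
\begin{align}\label{means}
\frac1{\langle y^{-2}\rangle}\le\frac{3Y}{\tau^3}\le\langle y^2\rangle,\qquad\tau^2z^2=\frac{\tau^3}{YL}\le\langle y^{-2}\rangle .
\end{align}
Also $j_1^2\le\min\{\omega^2/9,\ \omega^{-2}+\omega^{-4}\}$. Hence $\ln\omega$ has exponentially small tails, and
\begin{align}\label{moment}
\big\langle\max\{0,1+\ln\omega\}\big\rangle\le1+\frac6\pi\cdot\frac{10}9<4 .
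\end{align}

\section{Results}

Let us fix $\beta>0$ and a smooth function $\Phi$ on $(0,1]$ such that
\begin{align}\label{Phi}
\Phi(s)\ge\frac{s}{\sqrt\beta},\qquad\sup_{0<s\le1}\Big|\Big(s\frac d{ds}\Big)^j\Phi\Big|<\infty\quad(j=0,1,2,\dots).
\end{align}
We look for a model with $1-n_S=\Phi(\sqrt r)$. The quadratic relationship corresponds to $\Phi=s/\sqrt\beta$. We choose the constants
\begin{align}
\kappa=\sqrt{2/\beta},\qquad y_0=\max\{5,1/\kappa\},\qquad\gamma_m=\frac1{2y_0^2}\le\frac1{50},\qquad\nu_m=\sup\Phi .
\end{align}
We also choose a smooth cutoff $0\le\zeta(x)\le1$, with $\zeta=1$ for $x\ge0$ and $\zeta=0$ for $x\le-\min\{1,0.04/\nu_m\}$.

Let $\mathcal K$ be the set of pairs $(y,H)$ of locally Lipschitz functions on the real line that satisfy (\ref{yclass}) and
\begin{align}\label{K}
y_x\ge\frac\kappa2\quad(x\ge0),\qquad H\le1,\qquad H(-1)\ge\frac59,\qquad0\le H_x\le\gamma_mH .
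\end{align}
This set contains the pair $y=y_0+\frac\kappa2\max\{x,0\}$, $H=1$. It is convex, and by the Arzel\`a--Ascoli theorem it is compact for locally uniform convergence.

For a pair in $\mathcal K$, we compute $u$ and $h$ from $H$, and $z$ from $y$, as in the previous section. We then define a new pair by
\begin{align}
&\tilde y_x=\frac12\,\zeta\,\tilde y\;\Phi\Big(\frac{\sqrt8\,h}{\tilde y}\Big),\qquad\tilde y=y_0\quad(x\le-1),\label{mapy}\\
&\frac1{\tilde H^2}=1+\int_\tau^\infty\frac{z^2u}{H}\,d\tau_1 .\label{mapH}
\end{align}

Let us check that the new pair lies in $\mathcal K$. From (\ref{tensor}) and (\ref{K}) we have
\begin{align}\label{hb}
\tfrac12\le h\le1.1\qquad(x\ge-1).
\end{align}
Since $\tilde y\ge5$, the argument of $\Phi$ in (\ref{mapy}) stays below one. The solution therefore exists for all $x$ and satisfies (\ref{yclass}). For $x\ge0$, condition (\ref{Phi}) gives $\tilde y_x\ge\kappa h\ge\kappa/2$.

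Next, $u\le\tau H$ because $H$ is nondecreasing. From (\ref{means}) and (\ref{moment}) we get
\begin{align}
\frac1{\tilde H^2(-1)}\le1+\Big\langle\int_{-1-\ln\omega}^\infty\frac{dx}{y^2(x)}\Big\rangle\le1+\frac4{y_0^2}+\frac2{\kappa y_0}\le3.16<\Big(\frac95\Big)^2 .
\end{align}
Clearly $\tilde H\le1$, and
\begin{align}
0\le\frac{\tilde H_x}{\tilde H}=\frac{\tilde H^2\,\tau z^2u}{2H}\le\frac{\tau^2z^2}2\le\gamma_m .
\end{align}
So the map sends $\mathcal K$ into itself.

The map is also continuous. The functions $h$, $u$ and $z$ depend continuously on $(y,H)$, and the solution of (\ref{mapy}) depends continuously on $h$. In (\ref{mapH}), the bound (\ref{means}) with $y\ge y_0+\frac\kappa2\max\{x,0\}$ supplies an integrable majorant common to all pairs. By the Schauder--Tychonoff theorem there is a fixed point, which we denote by $(y,H)$ from now on.

Differentiating (\ref{mapH}) at the fixed point gives the background equations (\ref{bg}). Since $z$ is real-analytic, so are $u$, $H$, $\phi$ and $V(\phi)$. Moreover, $H\to1$ in the past, and
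\begin{align}\label{eps}
0<\varepsilon=\frac{\gamma}{1+\sigma}\le\frac1{50}.
\end{align}
The function $h$ is the exact tensor amplitude of this background. Equation (\ref{mapy}) reads
\begin{align}\label{nu}
\nu=\zeta\,\Phi(\sqrt8\,h/y).
\end{align}

It remains to show that $y$ is the exact scalar amplitude. For this we need bounds on the derivatives of $z$, which we obtain by iteration. For non-integer $b>0$, let $\mathcal C^b$ be the H\"older space of functions of $x$ with bounds uniform on the whole line. Let $\mathcal C^0$ be the bounded functions. We know that $\nu\in\mathcal C^0$. We show in three steps that $\nu\in\mathcal C^b$ implies $\nu\in\mathcal C^{b'}$ for every non-integer $b'<b+1/2$.

First, $L\in\mathcal C^b$. For $b=0$ this is (\ref{L}). For $b>0$, fix $x_1$ and use $T_{x_1}$ as the squared norm of a Hilbert space. In this space the form $T_{x_1+\xi}$, $|\xi|\le1$, is represented by the compression $\mathsf T(\xi)$ of the operator of multiplication by
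\begin{align}
\exp\Big(-\int_0^\xi\nu(x_1+\xi_1-\ln\omega)\,d\xi_1\Big).
\end{align}
This operator is bounded below by $e^{-\nu_m}$ and is of class $\mathcal C^{b+1}$ in $\xi$ in the operator norm, uniformly in $x_1$. Formula (\ref{var}) says that $Y/\tau^3=(\mathsf T(\xi)^{-1}\mathsf e,\mathsf e)$, where $\mathsf e$ represents the functional $G\mapsto G(0)$. Taking the logarithmic derivative gives $L\in\mathcal C^b$.

Second, the bounded functions $E=\varepsilon L=\tau u^2/(2Y)$ and $\sigma$ satisfy
\begin{align}
E_x=E\,(3+2\sigma-L),\qquad\sigma_x=(1+\sigma)\Big[(1+\sigma)\frac EL-\sigma\Big].
\end{align}
Since $L\ge3$, it follows that $\sigma$ and $\sigma_x$ belong to $\mathcal C^b$.

Third, we show that $h$ gains almost half a derivative. By (\ref{dil}) it is enough to work on $1\le k\le2$, with constants that do not depend on the dilation. Replace $u$ by $ue^{\delta}$, where $\delta(x)$ is a complex function with
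\begin{align*}
\|\delta\|=\sup\max\{|\delta|,|\delta_x|,|\delta_{xx}|\}<1 .
\end{align*}
On $\tau\le1$ the solution of (\ref{volterra}) is holomorphic in $\delta$ and $k$ and uniformly bounded. On $\tau\ge1$ write $q=\alpha_+e^{ik\tau}+\alpha_-e^{-ik\tau}$, with
\begin{align}
\alpha_\pm'=\pm\frac1{2ik}\,\frac{a''}{a}\,\big(\alpha_\pm+\alpha_\mp e^{\mp2ik\tau}\big),\qquad Q_a=4k^2\alpha_+(\infty)\,\alpha_-(\infty).
\end{align}
Here $|a''/a|\le C\tau^{-2}$ and $|e^{2ik\tau}-e^{2ik_1\tau}|\le2|k-k_1|^{1/2}\tau^{1/2}$. Since $\tau^{-3/2}$ is integrable, Gronwall's inequality bounds $Q_a$ in $\mathcal C^{1/2}[1,2]$. Thus $\delta\mapsto Q_a$ is a bounded holomorphic map into this space. All its derivatives are then bounded for $\|\delta\|\le1/2$.

The dilation (\ref{dil}) with $|\xi|\le1$ corresponds to $\delta(x)=\int_x^{x+\xi}\sigma\,dx_1$. By the second step, this is a curve of class $\mathcal C^b$ in $\xi$, and it lies in the ball $\|\delta\|\le1/2$. Therefore $\xi\mapsto h^2(\cdot+\xi)$ is of class $\mathcal C^b$ with values in $\mathcal C^{1/2}$. For an integer $m>b$, the finite differences with step $\xi$ consequently obey
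\begin{align}
\|\Delta_\xi^mh^2\|_{\mathcal C^{1/2}}\le C|\xi|^b,\qquad\sup|\Delta_\xi^{m+1}h^2|\le C|\xi|^{b+1/2}.
\end{align}
By the characterization of H\"older spaces through finite differences \cite{Triebel}, $h^2\in\mathcal C^{b'}$ for $b'<b+1/2$. Now (\ref{nu}), (\ref{hb}) and (\ref{Phi}) give $\nu\in\mathcal C^{b'}$, as claimed.

By iteration, $\nu$ and $L$ have bounded derivatives of all orders. Since $\theta^2=YL/\tau$, the functions $\tau\theta'/\theta$, $\tau^2\theta''/\theta$ and $\tau^2z''/z$ are bounded. So the vacuum condition in (\ref{mode}) is well defined for the scalar modes, formula (\ref{Q}) applies, and $U$ is integrable on $(0,\infty)$. For an integrable potential the spectral measure is unique, and its density is \cite{CS}
\begin{align}\label{density}
\frac{d\Sigma}{dk}=\frac2\pi\,\frac{k^2}{\lim_{\tau\to\infty}(k^2v^2+v'^2)} .
\end{align}
For $w=z$, the function $p=\theta\chi$ solves the same equation as $v$ and behaves as $y_0\tau$ at the origin. Hence $p=y_0v$. Also $kq=-p'+p\,\theta'/\theta$. Comparing (\ref{density}) with (\ref{Sigma}), we find
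\begin{align}
Q_z=y_0^2\lim_{\tau\to\infty}(k^2v^2+v'^2)=y^2 .
\end{align}
So $y$ is the exact scalar amplitude. By (\ref{param}), equation (\ref{nu}) is the required relationship for all $k\le k_0=1$.

Let us find the range of $r$. The choice of cutoff gives $y(0)\le y_0e^{0.02}$. With (\ref{hb}), this yields
\begin{align}\label{r0}
r(k_0)\ge\frac{2e^{-0.04}}{y_0^2}\ge r_0\equiv\min\Big\{0.075,\ \frac{3.8}{\beta}\Big\}.
\end{align}
As $k\to0$ we have $y\to\infty$, so $r\to0$. Thus we have proved the following statement.

\medskip
\noindent\textbf{Theorem 1.} \emph{Let $\beta>0$ and let $\Phi$ satisfy (\ref{Phi}). There are a positive real-analytic potential $V(\phi)$ and a solution of the background equations, with $0<\varepsilon\le1/50$ at all times and $H\to H_\infty<\infty$ in the past, whose exact spectra satisfy}
\begin{align}\label{main}
1-n_S(k)=\Phi\big(\sqrt{r(k)}\big)\qquad\text{\emph{for all }}0<k\le k_0 .
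\end{align}
\emph{On this range $r$ takes every value in $(0,r_0]$. In particular, for every $\beta>0$ there is such a model with $r=\beta(1-n_S)^2$.}
\medskip

Condition (\ref{Phi}) also admits the laws $r=\beta_j(1-n_S)^j$ with $j>2$, and a constant red tilt. It admits every series (\ref{series}) that starts with $\beta_2>0$ as well. To see this, invert the series and use Borel's lemma to choose a smooth $\Phi$, positive on $(0,1]$, with the resulting Taylor coefficients.

We now compare the quadratic models with observations. Multiplying $V$ by a constant multiplies both spectra by that constant, and the normalization of $a$ is free. Hence any wavenumber can be taken as the pivot $k_*$, and the amplitude in (\ref{obs}) can be imposed there. Given values $\nu_*$ and $r_*$, we take $\beta=r_*/\nu_*^2$. The condition $r_*\le r_0$ then holds whenever
\begin{align}\label{region}
0<r_*\le\min\{0.075,\ 1.9\,\nu_*\}.
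\end{align}
This region contains all points with $n_S\le0.98$ and $0<r\le0.036$.

The relationship also holds well beyond the pivot. For $x\ge0$ we have $y_x=\kappa h\le1.1\kappa$. By (\ref{hb}) and (\ref{r0}), $y_*\ge\kappa/\nu_*=\sqrt{2/r_*}$ and $y(0)\le\sqrt{2/r_0}$. Therefore
\begin{align}
\ln\frac{k_0}{k_*}\ge\frac{1-\sqrt{r_*/r_0}}{1.1\,\nu_*}.
\end{align}
The right-hand side exceeds $8$ for all $0.96\le n_S\le0.98$ and $r\le0.028$. It exceeds $19$ for $\beta=4$ and $n_S=0.965$. The exact relationship thus covers all scales seen in the CMB anisotropy.

Further, let us find the potential at large field. We allow a cubic term and assume that (\ref{main}) has the form
\begin{align}\label{cubic}
r=\beta_2\nu^2+\beta_3\nu^3+O(\nu^4),\qquad\text{that is,}\qquad\Phi(s)=\frac s{\sqrt{\beta_2}}-\frac{\beta_3s^2}{2\beta_2^2}+O(s^3).
\end{align}
Put $M=\sqrt{\beta_2/2}\,y$ and let $x\to\infty$. Now $y_x$ is bounded above as well as below, so $M$ is comparable to $x$. From (\ref{means}) we get $\gamma=O(x^{-2})$. Then (\ref{sigma}) and (\ref{local}) give
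\begin{align}
\sigma=O(x^{-2}),\qquad H=1+O(x^{-1}),\qquad h=H\,[1+O(x^{-2})].
\end{align}
Equation (\ref{nu}) becomes
\begin{align}\label{Mx}
M_x=H\Big[1-\frac{\beta_3}{\beta_2M}+O(M^{-2})\Big].
\end{align}

For $|\ln\omega|\le x/2$ it follows that $y(x-\ln\omega)/y(x)=1-M^{-1}\ln\omega+O(x^{-2}|\ln\omega|)$. The remaining values of $\omega$ have exponentially small weight. With $\ell=\langle\ln\omega\rangle$, the two bounds on $Y$ in (\ref{means}) therefore agree to first order:
\begin{align}
\mathcal R\equiv\ln\frac{3Y}{\tau^3y^2}+\frac{2\ell}M=O(x^{-2}).
\end{align}
All derivatives of $\mathcal R$ are bounded. On the interval $[x,x+1]$ we use the Landau--Kolmogorov inequality for supremum norms,
\begin{align*}
\|\mathcal R_x\|\le C\big(\|\mathcal R\|+\|\mathcal R\|^{3/4}\|\mathcal R_{xxxx}\|^{1/4}\big).
\end{align*}
It gives $\mathcal R_x=O(x^{-3/2})$. Hence $L=3+2/M+O(M^{-3/2})$ and
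\begin{align}\label{zas}
\tau^2z^2=\frac{\beta_2}{2M^2}\Big[1+\frac{2\alpha}M+O(M^{-3/2})\Big],\qquad\alpha=\ell-\frac13 .
\end{align}
As a check, the Weber--Schafheitlin integral gives $\ell=7/3-\gamma_E-\ln2$, where $\gamma_E$ is Euler's constant. So $\alpha=2-\gamma_E-\ln2$ is the constant of Stewart and Lyth \cite{SL}. Its value drops out below.

The background equations give $\phi_x=\tau zH$ and $(1/H)_x=-\tau^2z^2H/[2(1+\sigma)]$. Dividing by (\ref{Mx}), we obtain
\begin{align}
\frac{d\phi}{dM}&=\sqrt{\frac{\beta_2}2}\,\frac1M\Big[1+\frac{\alpha+\beta_3/\beta_2}M+O(M^{-3/2})\Big],\\
\frac d{dM}\frac1H&=-\frac{\beta_2}{4M^2}\Big[1+\frac{2\alpha+\beta_3/\beta_2}M+O(M^{-3/2})\Big].
\end{align}
Let $X=\exp(-\sqrt{2/\beta_2}\,\phi)$. With a suitable origin of $\phi$, integration gives
\begin{align}
X=\frac{\beta_2}{4M}\Big[1+\frac{\alpha+\beta_3/\beta_2}M+O(M^{-3/2})\Big],\qquad\frac1H=1+X-\frac{2\beta_3}{\beta_2^2}X^2+O(X^{5/2}).
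\end{align}
Also $\varepsilon=4X^2/\beta_2+O(X^3)$ by (\ref{zas}). Substituting into (\ref{pot}) and restoring $H_\infty$, we arrive at the second statement.

\medskip
\noindent\textbf{Theorem 2.} \emph{If $\Phi$ has the form (\ref{cubic}), then every model constructed above, for any choice of the cutoff and of the fixed point, has the potential}
\begin{align}\label{V}
V(\phi)=3H_\infty^2\Big[1-2X+\Big(3-\frac4{3\beta_2}+\frac{4\beta_3}{\beta_2^2}\Big)X^2+O(X^{5/2})\Big],\qquad\phi\to\infty .
\end{align}
\emph{The exact quadratic relationship corresponds to $\beta_2=\beta$ and $\beta_3=0$.}

\section{Discussion}

Formula (\ref{V}) separates models that agree at leading order. In the model of \cite{source}, $\phi=\phi_0+A\ln n$, where $n$ is the number of remaining e-folds up to a shift. This gives $H=H_\infty e^{-X}$ with $X=A^2/(2n)$ and $\beta_2=2A^2$. For the value $\beta_2=4$ used there,
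\begin{align}
\frac{V_{\rm log}}{3H_\infty^2}=1-2X+\frac53X^2+\dots,\qquad\frac{V_{\rm exact}}{3H_\infty^2}=1-2X+\frac83X^2+\dots
\end{align}
In (\ref{V}), the coefficient $5/3$ corresponds to $\beta_3=-4$.

The slow-roll formulas confirm this value. At first order the logarithmic model has $r=16/n^2$ and $1-n_S=2/n+2/n^2$, and the corrections of \cite{SL} only shift $n$ at this accuracy. Therefore
\begin{align}
r=4(1-n_S)^2\,[\,1-(1-n_S)+\dots],
\end{align}
which is about $3.5\%$ below the quadratic law at $n_S=0.965$. In the same way, the Starobinsky potential $V\propto(1-X)^2$ with $\beta_2=3$ corresponds to $\beta_3=-7/2$. In the models of Theorem 1 with $\Phi=s/\sqrt\beta$ there is no correction of any order, and no non-perturbative remainder.

The result has several limits. It concerns linear perturbation theory. The fixed-point argument gives neither a closed formula for $V$ nor uniqueness. Linear relationships $r\propto1-n_S$ do not satisfy (\ref{Phi}) and are not covered.

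In addition, as in power-law inflation, the constructed solution inflates forever, and the spectra are the frozen limits at $\tau\to0$. To end inflation, one steepens the potential below the field value reached at some time $\tau_e$, which also sets the number of e-folds. By the conservation of super-horizon modes \cite{Weinberg}, this changes the spectra by gradient terms of relative order $(k\tau_e)^2$. That is about $e^{-100}$ for a mode that leaves the Hubble radius 50 e-folds earlier. This last estimate is the standard physical argument and is not part of Theorem 1.

\section{Conclusion}

The quadratic relationship between the tensor-to-scalar ratio and the spectral index can be an exact property of a canonical scalar field in Einstein gravity. It is realized for every coefficient $\beta>0$ by a real-analytic plateau potential, and these models reach all observationally allowed values of $n_S$ and $r>0$. The same construction realizes every series (\ref{series}) that starts with a positive quadratic term. The first two coefficients of the series fix the plateau through (\ref{V}).

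Two questions remain open. One is whether the relationship, together with the scalar spectrum at $k>k_0$, determines the potential uniquely. The other is whether the cutoff can be removed, so that the relationship holds at all wavenumbers in a model that passes from a de Sitter stage to power-law inflation.

\begin{thebibliography}{99}

\bibitem{MFB} V. F. Mukhanov, H. A. Feldman and R. H. Brandenberger, Phys. Rep. \textbf{215}, 203 (1992).

\bibitem{Planck} Y. Akrami et al. (Planck), Astron. Astrophys. \textbf{641}, A10 (2020).

\bibitem{Galloni} G. Galloni et al., JCAP \textbf{04}, 062 (2023).

\bibitem{ACT} E. Calabrese et al. (ACT), arXiv:2503.14454.

\bibitem{Fomin24} I. V. Fomin et al., \emph{The scalar-torsion gravity corrections in the first-order inflationary models}, arXiv:2407.14542.

\bibitem{Star80} A. A. Starobinsky, Phys. Lett. B \textbf{91}, 99 (1980).

\bibitem{KLR} R. Kallosh, A. Linde and D. Roest, JHEP \textbf{11}, 198 (2013).

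\bibitem{source} I. V. Fomin, V. L. Glushkov, E. S. Dentsel, G. D. Manucharyan and V. A. Sizov, \emph{Inflationary models with a quadratic relationship between the parameters of cosmological perturbations}, arXiv:2512.18484.

\bibitem{Chiba} T. Chiba, \emph{Reconstructing the inflaton potential from the spectral index}, arXiv:1504.07692.

\bibitem{Oikonomou} V. K. Oikonomou, \emph{General scalar field inflation ACT attractors: utilizing the $n_s(r)$ relation}, arXiv:2601.20053.

\bibitem{Auclair} P. Auclair and C. Ringeval, \emph{Slow-roll inflation at N3LO}, arXiv:2205.12608.

\bibitem{Gamonal} E. Bianchi and M. Gamonal, \emph{Primordial power spectrum at N3LO in effective theories of inflation}, arXiv:2405.03157.

\bibitem{Giare} W. Giar\`e, \emph{Slow-roll inflation at arbitrary order}, arXiv:2610.28608.

\bibitem{LS} D. H. Lyth and E. D. Stewart, Phys. Lett. B \textbf{274}, 168 (1992).

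\bibitem{Star05} A. A. Starobinsky, \emph{Inflaton field potential producing the exactly flat spectrum of adiabatic perturbations}, arXiv:astro-ph/0507193.

\bibitem{Bianchi} M. Bianchi, G. Dibitetto, J. F. Morales and V. Zevola, \emph{Integrable models of inflation beyond slow-roll}, arXiv:2608.06071.

\bibitem{Habib} S. Habib, K. Heitmann and G. Jungman, \emph{Inverse-scattering theory and the density perturbations from inflation}, arXiv:astro-ph/0409599.

\bibitem{Mastache16} J. Mastache, F. Zago and A. Kosowsky, \emph{Inflationary dynamics reconstruction via inverse-scattering theory}, arXiv:1611.03957.

\bibitem{Mastache26} J. Mastache and A. Hurtado, \emph{Inverse-scattering reconstruction of inflation from scalar and tensor primordial spectra}, arXiv:2606.06900.

\bibitem{GL} I. M. Gel'fand and B. M. Levitan, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{15}, 309 (1951); B. M. Levitan and M. G. Gasymov, Russ. Math. Surv. \textbf{19}, no. 2, 1 (1964).

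\bibitem{CS} K. Chadan and P. C. Sabatier, \emph{Inverse Problems in Quantum Scattering Theory} (Springer, 1977).

\bibitem{BR} R. V. Bessonov and R. V. Romanov, \emph{An inverse problem for weighted Paley--Wiener spaces}, arXiv:1509.08117.

\bibitem{MP} N. Makarov and A. Poltoratski, \emph{Etudes for the inverse spectral problem}, arXiv:2204.08395.

\bibitem{Triebel} H. Triebel, \emph{Theory of Function Spaces} (Birkh\"auser, 1983).

\bibitem{SL} E. D. Stewart and D. H. Lyth, Phys. Lett. B \textbf{302}, 171 (1993).

\bibitem{Weinberg} S. Weinberg, Phys. Rev. D \textbf{67}, 123504 (2003).

\end{thebibliography}

\end{document}
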